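\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\mes}{{\rm mes}\,}
\newcommand{\eop}{{\hfill$\square$}}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{A short proof of the integral Matsaev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Rashkovskii's integral version of Matsaev's theorem using only the
mean value inequality, the maximum principle and Harnack's inequality in a
disk. With one additional lemma, the argument covers all weights of his class
$\cA$, which answers a question he left open.
\end{abstract}

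\section{Introduction. Statement of results}

A lower bound for an entire function away from the real axis limits its growth
in the whole plane, even if the bound degenerates near the axis.

\medskip
\noindent {\bf Theorem A} (V.I. Matsaev \cite{M}) {\em Let $C>0$, $\alpha>1$,
$k\ge0$, and let $f$ be an entire function with
$$
\log|f(re^{i\theta})|\ge -Cr^\alpha|\sin\theta|^{-k}\quad
\forall r>0,\ \forall\theta\notin\pi\Z .
$$
Then $\log^+|f(z)|=O(|z|^\alpha)$ as $z\to\infty$.}

\medskip
See \cite[Lecture 26]{L} for an exposition and \cite{MM} for related results.
The main theorem of Rashkovskii's paper \cite{R} weakens the hypothesis to an
integral one, and allows any monotone weight with a convergent logarithmic
integral. As usual, $u^\pm=\max\{\pm u,0\}$.

\begin{theorem}[{A. Rashkovskii \cite[Theorem 4]{R}}]
\label{th:1}
Let $V$ be a positive function on $[r_0,\infty)$, $r_0>0$, such that
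$r^{-1-\delta}V(r)$ is nondecreasing for some $\delta>0$. Let $\Phi\ge0$ be a
nondecreasing function on $[0,1]$ with $\int_0^1\log^-\Phi(s)\,ds<\infty$.
Suppose that $u$ is subharmonic in $\C$, harmonic in $\C\setminus\R$, and
\begin{equation}
\label{eq:hyp}
\int_{-\pi}^{\pi}u^-(re^{i\theta})\,\Phi(|\sin\theta|)\,d\theta\le V(r)
\quad\forall r\ge r_0 .
\end{equation}
Then
\begin{equation}
\label{eq:concl}
u(re^{i\theta})\le c\,V(Ar)\quad\forall\theta,\ \forall r\ge r_1(u),
\end{equation}
with constants $c>0$ and $A\ge1$ that do not depend on $u$.
\end{theorem}

The proof in \cite{R}, the only one known to us, has four stages. Carleman's
formula is averaged over a family of sectors, which bounds a weighted integral
of $u^+$. A rearrangement argument in $L\log L$ puts the new weight into the
class $\cA$ defined below. Each measure of this class is realized, by
constructing a conformal map, as the radial projection of the harmonic measure
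of a star-shaped domain. Averaging over the dilations of that domain then gives
(\ref{eq:concl}).

Our purpose is a direct proof that needs none of these stages. It is contained
entirely in Section~2, and it gives $A=e^4$ and $c=c(\Phi,\delta)$. The mean
value property turns (\ref{eq:hyp}) into a pointwise lower bound. Harnack's
inequality in one disk then compares $u(ir)$ with $u(iqr)$ at the cost of a
factor $4/q$, whereas $V$ gains a factor $q^{-1-\delta}$; for small $q$ this
bounds $u$ on the imaginary axis. A second disk carries the bound to any
nonreal point, and Domar's iteration removes its singularity on $\R$.

The same argument leads to a more general statement.

\begin{definition}[\cite{R}]
\label{def:A}
Let $\nu$ be a probability measure on $[a,b]$ whose distribution function is a
homeomorphism of $[a,b]$ onto $[0,1]$. Let $\mu$ be the inverse homeomorphism,
continued by the constants $a$ and $b$ to the left and to the right of $[0,1]$.
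We write $\nu\in\cA[a,b]$ if
$$
\eta(\tau):=\sup_{s\in\R}\int_0^\tau\frac{\mu(s+t)-\mu(s-t)}{t}\,dt\to0
\quad\mbox{as }\tau\to0 .
$$
\end{definition}

\begin{theorem}
\label{th:2}
Theorem \ref{th:1} remains true, with $A=e^4$ and $c=c(\nu,\delta)$, if
(\ref{eq:hyp}) is replaced by
\begin{equation}
\label{eq:hypA}
\int_{-\pi}^{\pi}u^-(re^{i\theta})\,d\nu(\theta)\le V(r)\quad\forall r\ge r_0,
\end{equation}
where $\nu\in\cA[-\pi,\pi]$.
\end{theorem}

This answers the question in the closing remark of \cite{R}. It is proved in
Section~3, which is not needed for Theorem~\ref{th:1}.

The general plan, to bound $u$ from above off the real axis and then to improve
the bound, is that of the classical proof of Theorem~A. There the first half is
done with the formulas of Carleman and Nevanlinna \cite[Lecture 26]{L}; here
their place is taken by the two disks mentioned above. The second half is
Domar's proof \cite{D} of the Levinson--Sj\"oberg $\log\log$-theorem. We write
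it out in full as a linear recursion for maxima, the form it has in Ransford's
paper \cite{Ra}.


\section{Proof of Theorem \ref{th:1}}

Put
$$
v(x+iy)=u(e^{x+iy}),\qquad W(x)=V(e^x),\qquad d(y)={\rm dist}\,(y,\pi\Z).
$$
The function $v$ is subharmonic in $\C$, has period $2\pi i$, and is harmonic
where $d(y)>0$. The function $W$ is increasing.

Let $x\ge x_0:=1+\log r_0$ and $0<h\le d(y)$, so that $h\le\pi/2$. On the
square with center $x+iy$ and sides of length $h$ parallel to the axes, the
weight in (\ref{eq:hyp}) is at least $\Phi(\sin(h/2))$. This number is positive
because $\Phi$ is nondecreasing and $\log^-\Phi$ is integrable. The mean value
property in the inscribed disk gives
$$
-v(x+iy)\le\frac{4}{\pi h^2}\int_{x-h/2}^{x+h/2}\int_{y-h/2}^{y+h/2}
v^-(s+it)\,dt\,ds\le\frac{4\,W(x+1)}{\pi h\,\Phi(\sin(h/2))}.
$$
Thus
\begin{equation}
\label{eq:low}
v(x+iy)\ge-N(h)\,W(x+1)\quad\mbox{whenever }x\ge x_0,\ 0<h\le d(y),
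\end{equation}
where $N(h)=1+2/[h\,\Phi(\sin(h/2))]$. By the assumption on $\Phi$,
\begin{equation}
\label{eq:N}
\int_0^{\pi/2}\log N(h)\,dh<\infty .
\end{equation}
So the theorem is reduced to the following statement.

\begin{proposition}
\label{prop:1}
Let $V$ be as in Theorem \ref{th:1}, and let $u$ be subharmonic in $\C$ and
harmonic in $\C\setminus\R$. If (\ref{eq:low}) and (\ref{eq:N}) hold with some
function $N:(0,\pi/2]\to[1,\infty)$, then (\ref{eq:concl}) holds with $A=e^4$
and $c=c(N,\delta)$.
\end{proposition}

{\it Proof.} Let $H$ be harmonic in a disk with center $a$ and radius $R$, and
let $H\ge-L$ there, $L\ge0$. If a point $z$ of the disk lies at distance $t$
from its boundary, then Harnack's inequality for $H+L$ gives
\begin{equation}
\label{eq:H}
H(a)\le\frac{2R}{t}\,(H(z)+L),\qquad H(z)\le\frac{2R}{t}\,(H(a)+L).
\end{equation}

\medskip
1) {\sl The imaginary axis.} Put $q=8^{-1/\delta}$. In the disk with center
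$ir$ and radius $(1-q/2)r$ we have $\Im z>qr/2$ and $|z|<2r$, hence
$d(\arg z)>q/4$. If $r\ge r_2$ with $r_2$ large enough, then (\ref{eq:low})
shows that $u\ge-N(q/4)V(e^2r)$ in this disk. The point $iqr$ is at distance
$qr/2$ from its boundary, so by the first inequality in (\ref{eq:H}),
$$
u^+(ir)\le\frac4q\,u^+(iqr)+C_0V(e^2r),\qquad C_0=\frac4q\,N(q/4).
$$
Since $V(e^2qr)\le q^{1+\delta}V(e^2r)=(q/8)V(e^2r)$, the ratio
$g(r)=u^+(ir)/V(e^2r)$ satisfies
$$
g(r)\le\frac12\,g(qr)+C_0\quad\forall r\ge r_2 .
$$
As $g$ is bounded on $[qr_2,r_2]$, iteration yields
$\limsup_{r\to\infty}g(r)\le2C_0$. The same applies to $u(-ir)$. Therefore, for
all large $x$,
\begin{equation}
\label{eq:axis}
v(x\pm i\pi/2)\le3C_0W(x+2).
\end{equation}

\medskip
2) {\sl Nonreal points.} Let $0<y<\pi$ and $h=d(y)$. In the disk with center
$x+i\pi/2$ and radius $(\pi-h)/2<2$ we have $v\ge-N(h/2)W(x+3)$ by
(\ref{eq:low}), provided $x\ge x_0+2$. The point $x+iy$ lies in this disk, at
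distance $h/2$ from the boundary. For $-\pi<y<0$ we use the center $x-i\pi/2$.
By (\ref{eq:axis}) and the second inequality in (\ref{eq:H}),
\begin{equation}
\label{eq:up}
v(x+iy)\le M(y)\,W(x+3)\quad\forall y\in\R,\ \forall x\ge x_1(u),
\end{equation}
where
$$
M(y)=\frac{2\pi}{d(y)}\,\Bigl(3C_0+N(d(y)/2)\Bigr),
$$
and $M=\infty$ on $\pi\Z$. By (\ref{eq:N}), $\log M$ is locally integrable.

\medskip
3) {\sl Domar's iteration.} Put
$$
E_k=\{y\in[-5,5]:\,M(y)>2^k\},\qquad \rho_k=3\,\mes E_k>0 .
$$
Since $\sum_{k\ge1}\mes E_k\le\int_{-5}^5\log_2M(y)\,dy<\infty$, we can fix
$n=n(N,\delta)$ with $\sum_{k\ge n}\rho_k\le1$. Given $x\ge x_1(u)+1$, let
$s_n=x$ and $s_{k+1}=s_k+\rho_k$, so that $s_k\le x+1$ for all $k\ge n$.

The function $m(s)=\max_yv^+(s+iy)$ is finite, and it is nondecreasing by the
maximum principle for $u$. Consider the disk of radius $\rho_k$ about a point
$s_k+iy$, $|y|\le\pi$. Its points with imaginary part in $E_k$ occupy an area
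of at most $2\rho_k\,\mes E_k<\pi\rho_k^2/4$, and $v\le m(s_{k+1})$ there. In
the rest of the disk, $v\le2^kW(x+4)$ by (\ref{eq:up}). The mean value
inequality gives
$$
m(s_k)\le2^kW(x+4)+\frac14\,m(s_{k+1}).
$$
Consequently, for every $l\ge1$,
$$
m(x)\le W(x+4)\sum_{j=0}^{l-1}\frac{2^{n+j}}{4^j}+\frac{m(x+1)}{4^l}.
$$
Letting $l\to\infty$, we get $m(x)\le2^{n+1}W(x+4)$. This is (\ref{eq:concl})
with $c=2^{n+1}$ and $A=e^4$, so Proposition~\ref{prop:1} and
Theorem~\ref{th:1} are proved. \eop


\section{Weights of the class $\cA$ (Proof of Theorem \ref{th:2})}

In view of Proposition~\ref{prop:1}, we have only to deduce (\ref{eq:low}) and
(\ref{eq:N}) from (\ref{eq:hypA}). The mean value property will be replaced by
the next lemma, which is \cite[Theorem~3]{R}. Our proof keeps the averaging
over translations used in \cite{R}, but applies it to a small analytic disk, so
that no domain has to be constructed.

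\begin{lemma}
\label{lem:1}
Let $\nu\in\cA[a,b]$ and $Q=\{x+iy:\,|x|<1,\ a<y<b\}$. The subharmonic
functions $p\ge0$ in $Q$ such that $\int_a^bp(x+iy)\,d\nu(y)\le1$ for all
$|x|<1$ are uniformly bounded on each compact subset of $Q$.
\end{lemma}

{\it Proof.} Fix $x_*+iy_*\in Q$, and let $\epsilon=(1-|x_*|)/4$ and
$s_*=\nu([a,y_*])$. Choose $\tau>0$ so that $\pi\tau<\min\{s_*,1-s_*\}$ and
$\eta(\pi\tau)\le\epsilon$. Let $\sigma$ be the $2\pi$-periodic function equal
to $s_*+\tau(|\theta|-\pi/2)$ on $[-\pi,\pi]$, and put $f=\mu\circ\sigma$.
Since $\sigma$ is $\tau$-Lipschitz and $\mu$ is monotone,
$$
|f(\theta+t)-f(\theta-t)|\le\mu(\sigma(\theta)+\tau t)-\mu(\sigma(\theta)-\tau t),
\quad t>0 .
$$
By Definition~\ref{def:A}, the integral for the conjugate function,
$$
\tilde f(\theta)=-\frac1\pi\int_0^\pi
\frac{f(\theta+t)-f(\theta-t)}{2\tan(t/2)}\,dt,
$$
converges uniformly in $\theta$. Thus $\tilde f$ is continuous, and
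$|\tilde f|\le\eta(\pi\tau)\le\epsilon$. The Poisson integral $F$ of
$-\tilde f+if$ is holomorphic in the unit disk and continuous in its closure,
where $|\Re F|\le\epsilon$ and $a<\Im F<b$. As $f(0)<y_*<f(\pi)$, there is
$r\in(0,1)$ such that $I=\Im F([-r,r])$ is a neighborhood of $y_*$.

For $|t-x_*|\le2\epsilon$ the map $t+F$ sends the closed unit disk into $Q$, so
the subharmonic function $p(t+F)$ is majorized by its Poisson integral:
$$
p(t+F(\zeta))\le\frac1{\pi(1-r)}\int_{-\pi}^\pi p(t+F(e^{i\theta}))\,d\theta,
\quad\zeta\in[-r,r].
$$
Integrate this in $t$. The image of $d\theta$ under $f$ is at most
$(2/\tau)\,\nu$, so for every $y\in I$ we obtain
$$
\int_{x_*-\epsilon}^{x_*+\epsilon}p(x+iy)\,dx
\le\frac1{\pi(1-r)}\int_{-1}^1\int_{-\pi}^\pi p(x+if(\theta))\,d\theta\,dx
\le\frac4{\pi\tau(1-r)}.
$$
The mean value inequality now bounds $p$ near $x_*+iy_*$, with a neighborhood
and a bound independent of $p$. \eop

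\medskip
{\it Proof of Theorem \ref{th:2}.} Add to $\nu$ the Lebesgue measure on
$\{\pi<|y|\le4\}$ and normalize the sum. The resulting measure $\nu_1$ belongs
to $\cA[-4,4]$, because its inverse distribution function is, after an affine
change of variable, the sum of $\mu$ and a Lipschitz function. Also,
$\nu_1\le\nu$ on $[-\pi,\pi]$. Let $C$ be the bound that Lemma~\ref{lem:1}
gives for $\nu_1$ on the segment $[-i\pi,i\pi]$. For $0<h\le\pi/2$, let
$\kappa(h)>0$ be the least of the $\nu$-measures of the four intervals of
length $h/2$ in $[-\pi,\pi]$ that have an endpoint at $0$ or $\pm\pi$.

We keep the notation of Section~2. Fix $h\in(0,\pi/2]$ and $x\ge x_0$, and set
$p_0(w)=v^-(x+w)/W(x+1)$. This function is continuous and subharmonic for
$0<\Im w<\pi$, and $\int p_0(s+iy)\,d\nu(y)\le1$ for $|s|\le1$ by
(\ref{eq:hypA}). By Fubini's theorem, there are $y_1\in(0,h/2)$ and
$y_2\in(\pi-h/2,\pi)$ such that
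$$
\int_{-1}^1p_0(s+iy_j)\,ds\le\frac2{\kappa(h)},\quad j=1,2 .
$$
Let $P_1$ and $P_2$ be the Poisson integrals, in the half-planes $\Im w>y_1$
and $\Im w<y_2$ respectively, of the boundary data equal to $p_0$ for
$|\Re w|<1$ and to $0$ elsewhere. Then
$$
P_j(iy)\le\frac{2}{\pi h}\cdot\frac2{\kappa(h)},\quad h\le y\le\pi-h .
$$
The function $p=(p_0-P_1-P_2)^+$ is subharmonic in the rectangle $|\Re w|<1$,
$y_1<\Im w<y_2$. It does not exceed $p_0$, and it tends to $0$ at the interior
points of the horizontal sides. Extended by zero, it is therefore subharmonic
in the strip $|\Re w|<1$ and satisfies the hypothesis of Lemma~\ref{lem:1} for
$\nu_1$. Hence $p(iy)\le C$, and
$$
p_0(iy)\le N(h):=1+C+\frac3{h\,\kappa(h)},\quad h\le y\le\pi-h .
$$
The strip $-\pi<\Im w<0$ is treated in the same way, and (\ref{eq:low})
follows.

It remains to check (\ref{eq:N}). For $y_*\in\{-\pi,0\}$ and
$s_*=\nu([-\pi,y_*])$, we have
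\begin{eqnarray*}
\int_0^1\log\frac1{\nu([y_*,y_*+h])}\,dh
&=&\int_0^1\mes\{h\in(0,1):\,\nu([y_*,y_*+h])<t\}\,\frac{dt}t\\
&\le&\int_0^1\frac{\mu(s_*+t)-\mu(s_*)}{t}\,dt<\infty .
\end{eqnarray*}
For the intervals with right endpoint $0$ or $\pi$, the same computation
applies with $\mu(s_*)-\mu(s_*-t)$ in the numerator. So $\log(1/\kappa)$ is
integrable, and Proposition~\ref{prop:1} completes the proof. \eop


\begin{thebibliography}{9}

\bibitem{D} Y. Domar, {\it On the existence of a largest subharmonic minorant
of a given function}, Ark. Mat. {\bf 3} (1957), 429--440.

\bibitem{L} B.Ya. Levin, {\it Lectures on Entire Functions}, Transl. Math.
Monographs {\bf 150}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{M} V.I. Matsaev, {\it On the growth of entire functions that admit a
certain estimate from below}, Dokl. Akad. Nauk SSSR {\bf 132} (1960), no.~2,
283--286.

\bibitem{MM} V.I. Matsaev and E.Z. Mogulskii, {\it A division theorem for
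analytic functions with the given majorant and some of its applications}, Zap.
Nauchn. Sem. LOMI {\bf 56} (1976), 73--89; English transl.: J. Soviet Math.
{\bf 14} (1980), 1078--1091.

\bibitem{Ra} T. Ransford, {\it A functional inequality related to Domar's
uniform boundedness theorem}, preprint, 2026, arXiv:2607.08718.

\bibitem{R} A. Rashkovskii, {\it Classical and new $\log\log$-theorems}, Expo.
Math. {\bf 27} (2009), 271--287; arXiv:0710.3538.

\end{thebibliography}

\end{document}
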